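\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

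\title[Finite centraliser subspaces and maximal subspaces]{Finite centraliser subspaces and maximal subspaces of hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper decides, for every arithmetic hyperbolic $n$-orbifold and every $m$, whether all of its $m$-dimensional totally geodesic suborbifolds are fc-subspaces, that is, come from fixed point sets of finite subgroups of the commensurator. Belolipetsky, Bogachev, Kolpakov and Slavich proved that they are when $m\geq\frac{n-1}{2}$, leaving aside the $3$-dimensional suborbifolds of exceptional type. We remove this exception. We show that their bound is sharp for each orbifold outside three explicit families, and find the exact range for these families.

The same authors bounded the number of fc-subspaces of a non-arithmetic orbifold linearly in its volume. We prove that for every $n\geq3$ this bound fails for maximal totally geodesic subspaces: there are closed non-arithmetic $n$-manifolds of arbitrarily large volume $v$ with at least $c\,v^{\,n-1-2/n}$ maximal totally geodesic surfaces.
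\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M=\HH^n/\Gamma$, $n\geq2$, be a hyperbolic orbifold of finite volume, and let $\Comm(\Gamma)$ be the commensurator of $\Gamma$ in $\mathrm{Isom}(\HH^n)$. By a \emph{totally geodesic subspace} of $M$, or simply a \emph{subspace}, we mean an immersed totally geodesic suborbifold of finite volume and of dimension $m$ with $1\leq m<n$.

\begin{definition}[\cite{BBKS}]
A subspace of $M$ is a \emph{finite centraliser subspace}, or \emph{fc-subspace}, if one of its lifts to $\HH^n$ is the fixed point set of a finite subgroup of $\Comm(\Gamma)$.
\end{definition}

The central theorem of Belolipetsky, Bogachev, Kolpakov and Slavich \cite[Theorem~1.3]{BBKS} has two halves. If $M$ is arithmetic, it has infinitely many fc-subspaces, and these include every subspace of dimension $m\geq\frac{n-1}{2}$ that is not a $3$-orbifold of type~III. If $M$ is non-arithmetic, it has at most $c(n)\vol(M)$ fc-subspaces. We give the first half its final form, and we disprove the natural extension of the second half to all maximal subspaces.

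Recall that arithmetic lattices of type~I are defined by quadratic forms, and those of type~II by skew-Hermitian forms over a quaternion division algebra. The remaining ones, of type~III, occur only for $n=3$ and $n=7$. We call an orbifold of type~I or~II \emph{inner} if $n$ is odd and the signed discriminant of its form is a square. This forces the field of definition to be $\Q$ and $n\equiv1\pmod4$. Our first main result is the following.

\begin{theorem}\label{thm:range}
Let $M$ be an arithmetic hyperbolic $n$-orbifold and let $1\leq m<n$. All $m$-dimensional totally geodesic subspaces of $M$ are fc-subspaces if and only if one of the following holds:
\begin{itemize}
\item[(1)] $m\geq\frac{n-1}{2}$;
\item[(2)] $M$ is inner of type I and $m>\frac{n-2}{3}$;
\item[(3)] $M$ is inner of type II, every prime ramified in its quaternion algebra is congruent to $1$ modulo $4$, $m$ is even, and $\frac{n-3}{4}<m<\frac{n-5}{2}$;
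\item[(4)] $M$ is a $7$-orbifold of type III and $m=2$, in which case there are no such subspaces.
\end{itemize}
\end{theorem}

The non-fc subspaces of arithmetic orbifolds constructed in \cite[\S6.4]{BBKS} lie in specially chosen type-I orbifolds, with $n+1$ an odd multiple of $m+1$. Theorem~\ref{thm:range} produces them in a prescribed orbifold and in every possible dimension. Case~(3) shows that the set of these dimensions need not be an interval.

To remove the type-III exception we have to know where such orbifolds can be immersed. Every $7$-orbifold of type~III contains a $3$-orbifold of type~III \cite[Theorem~1.6]{BBKS}; see also \cite{BSS}. The introduction of \cite{BBKS} asks whether type-III orbifolds take part in other immersions between arithmetic hyperbolic orbifolds. Immersions of type-III $3$-orbifolds are discussed further in the general framework of \cite[\S7]{BBS}. Our proof shows that no other combination of types and dimensions occurs.

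\begin{theorem}\label{thm:III}
Let $N$ be a subspace of dimension at least $2$ of an arithmetic hyperbolic orbifold $M$. If one of $N$, $M$ is of type III, then both are, $\dim N=3$ and $\dim M=7$. Moreover, the reflection in a lift of $N$ lies in the commensurator.
\end{theorem}

We now turn to non-arithmetic orbifolds. A subspace is \emph{maximal} if it lies in no larger subspace. Bader, Fisher, Miller and Stover \cite{BFMS}, and Margulis and Mohammadi \cite{MM} for closed $3$-manifolds, proved that a non-arithmetic $M$ has finitely many maximal subspaces of dimension at least $2$. The lack of an effective bound is pointed out in \cite{BBKS}, and one would like the linear bound for fc-subspaces to hold for all maximal subspaces. Hu and Zhang \cite{HZ} have recently proved exactly such a bound for the maximal complex totally geodesic submanifolds of non-arithmetic ball quotients. For hybrid $3$-manifolds, Lindenstrauss and Mohammadi \cite{LM} gave a bound that involves the rate of mixing and other data besides the volume. Our second main result shows that in the real hyperbolic case the linear bound is false in every dimension.

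\begin{theorem}\label{thm:count}
Let $n\geq3$ and $1\leq r\leq n-2$. There are a constant $c_0>0$ and closed non-arithmetic hyperbolic $n$-manifolds $M_j$ with $\vol(M_j)\to\infty$ such that $M_j$ has at least
\[
c_0\,\vol(M_j)^{r(r+3)/n}
\]
maximal totally geodesic subspaces of codimension $r$.
\end{theorem}

For surfaces the exponent is $n-1-\frac2n$, which equals $\frac43$ when $n=3$. So a polynomial bound, if one exists, has degree growing with $n$. We do not prove any upper bound, and we do not know whether the linear bound holds for hypersurfaces when $n\geq4$.

The $M_j$ are hybrids in the sense of Gromov and Piatetski-Shapiro \cite{GPS}. A congruence between inner products forces many subspaces of an arithmetic manifold to miss the hypersurfaces along which we cut, and so they survive in the hybrid. Congruences of this kind were used by Millson \cite{Millson} and by Jung and Reid \cite{JR} to find embedded hypersurfaces. Maximality is proved by adapting the angle rigidity argument of Fisher, Lafont, Miller and Stover \cite{FLMS}.

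\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the facts on forms that we need and gives a criterion for a subspace to be fc. Section~\ref{sec:classical} proves Theorem~\ref{thm:range} for types I and II. Section~\ref{sec:III} treats type III and proves Theorem~\ref{thm:III}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and Section~\ref{sec:examples} contains examples.

\subsection*{Notation}
\begin{itemize}
\item $V$ is the real quadratic space of signature $(n,1)$ containing $\HH^n$. A linear subspace of signature $(m,1)$ is \emph{Lorentzian}. We identify a lift of a subspace of $M$ with its Lorentzian span.
\item $\pr_E$ is the orthogonal projection onto a non-degenerate subspace $E$.
\item A field or a place written as a subscript denotes extension of scalars.
\item $(a,b)$ is the Brauer class of a quaternion algebra. Brauer groups are written additively.
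\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices of types I and II}
Such a lattice is given by a totally real field $k\subset\R$ and a central simple $k$-algebra $A$ of degree $n+1$ with an orthogonal involution $*$. In type~I, $A=M_{n+1}(k)$ and $*$ is adjoint to a quadratic form $f$. In type~II, $A=M_l(D)$, where $2l=n+1$ and $D$ is a quaternion division algebra, and $*$ is adjoint to a skew-Hermitian form $\Phi=\langle z_1,\dots,z_l\rangle$. We have $A_\R=\End(V)$, and at the other real places $A$ splits and $*$ is adjoint to a definite form. The lattice $\Gamma$ is commensurable with the image of an arithmetic subgroup of $\mathrm O(A)=\{a\in A\mid a^*a=1\}$.

A \emph{similitude} with \emph{multiplier} $\mu\in k^\times$ is an element $b\in A$ with $b^*b=\mu$. The group $\Comm(\Gamma)$ consists of the isometries $\pm b/\sqrt\mu$, where $b$ is a similitude \cite[\S\S2.4, 3.1, 3.2]{BBKS}. The multiplier of an element of $\Comm(\Gamma)$ is thus defined modulo squares.

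For odd $n$, the \emph{discriminant} $\delta\in k^\times/k^{\times2}$ is $(-1)^{(n+1)/2}\det f$ in type~I and $z_1^2\cdots z_l^2$ in type~II. Its sign is $(-1)^{(n-1)/2}$ at the identity place, and the opposite at the other real places. This explains why an inner orbifold has $k=\Q$ and $n\equiv1\pmod 4$.

\subsection{Facts on forms}
Besides the standard theory of quadratic forms \cite{OM}, we use the following results.
\begin{itemize}
\item[(F1)] A projective homogeneous variety of a connected linear algebraic group over a number field satisfies the Hasse principle and weak approximation (Harder \cite{Harder}).
\item[(F2)] Hermitian forms over a quadratic extension of $p$-adic fields are classified by dimension and by discriminant modulo norms, and are isotropic in dimension at least $3$. Over a quadratic extension of totally real fields, they are determined by their localisations at the finite non-split places \cite[Chapter~10, \S1]{Sch}.
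\item[(F3)] Skew-Hermitian forms over a $p$-adic quaternion division algebra are classified by rank and discriminant, and are isotropic in rank at least $4$ \cite[Chapter~10, \S3]{Sch}.
\item[(F4)] Let $n$ be odd and let $b$ be a similitude with multiplier $\mu$. Then $(\delta,\mu)=0$ if $\det(b/\sqrt\mu)=1$, and $(\delta,\mu)=[A]$ otherwise \cite[(13.38)]{KMRT}.
\item[(F5)] Two non-isometric quadratic forms of the same dimension and determinant over a finite extension of $\Q_p$ have non-isometric trace forms over $\Q_p$ \cite[\S2]{Milnor}.
\end{itemize}

\subsection{The field of a subspace}
The next lemma recovers part of \cite[Theorems~1.8 and~1.9]{BBKS}, with no assumption on the type of the subspace. The centrality of the projector is also used in \cite{HZ}.

\begin{lemma}\label{lem:projector}
Let $\Lambda<\mathrm O(A)$ preserve a Lorentzian subspace $U$ of dimension $m+1\geq2$. Suppose that $\Lambda|_U$ is unbounded and, if $m\geq2$, that $U_\CC$ is irreducible. Then the field of definition of $e=\pr_U$ is a totally real finite extension $K$ of $k$, and the distinct conjugates of $e$ over $k$ are pairwise orthogonal idempotents.
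\end{lemma}

\begin{proof}
If $m=1$, pass to a subgroup of finite index that preserves both isotropic lines of $U$. It acts on them by two distinct unbounded characters. In all cases $\Lambda$ is bounded on $U^\perp$. So $V_\CC$ is a semisimple $\Lambda$-module, and $U_\CC$ and $U^\perp_\CC$ have no common constituent.

Let $R\subset A$ be the $k$-span of $\Lambda$. It is a semisimple algebra preserved by $*$. Let $Z$ be the algebra of self-adjoint central elements of $R$, which is a product of fields. If $m\geq2$, then $e$ is a primitive central idempotent of $R_\CC$. If $m=1$, it is the sum of two such idempotents exchanged by $*$. Either way, $e$ is a primitive idempotent of $Z_\CC$. The group $\Aut(\CC/k)$ permutes these pairwise orthogonal idempotents, and the field of definition of $e$ is the image $K$ of the character by which $Z$ acts on $U$.

An element of $Z$ is a real scalar on $U$ and is self-adjoint on the definite space $U^\perp$. At the other real places it is self-adjoint for a definite form. Its eigenvalues are therefore real at all real places of $k$, and $K$ is totally real.
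\end{proof}

By Borel's density theorem, the lemma applies to a lift $U$ of any subspace $N$ of $M$. We call $K$ the \emph{field of $N$}. Put $d=[K:k]$, let $e=e_1,\dots,e_d$ be the conjugates of $e$, and set
\[
\varepsilon=e_1+\dots+e_d\in A,\qquad W=(1-\varepsilon)V.
\]
Then $d(m+1)\leq n+1$. An idempotent in a matrix algebra over a quaternion division algebra has even reduced rank. Hence in type~II the number $d(m+1)$ is even, and $K$ splits $D$ if $m$ is even.

\begin{lemma}\label{lem:converse}
Let $K\subset\R$ be a totally real finite extension of $k$, and let $e\in A_K$ be a self-adjoint idempotent whose $[K:k]$ conjugates are pairwise orthogonal. Suppose that $U=eV$ is Lorentzian of dimension $m+1$, where $1\leq m<n$, and that $K\neq k$ if $m=1$. Then $U$ covers a subspace of $M$ with field $K$. For $m\geq2$ this subspace is arithmetic of type I or II, defined by the $K$-algebra $eA_Ke$.
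\end{lemma}

\begin{proof}
The map $a\mapsto1-\varepsilon+\Tr_{K/k}(a)$ embeds $\mathrm{Res}_{K/k}\SO(eA_Ke)$ in $\SO(A)$ over $k$. The other conjugates of $e$ project into $U^\perp$, so $\SO(eA_Ke)$ is compact at every non-identity real place of $K$. Its arithmetic subgroups are therefore lattices in $\SO(U)$. For $m=1$ we use here that the torus is anisotropic, since $K$ has a non-identity place.
\end{proof}

\subsection{A criterion for fc-subspaces}

\begin{prop}\label{prop:criterion}
Let $M$ be of type I or II, and let $N$ be a subspace with lift $U$ and field $K$. Then $N$ is fc if and only if there is a finite group $F<\Comm(\Gamma)$ fixing $U$ pointwise such that the square roots of the multipliers of its elements generate $K$ over $k$. In particular, if $N$ is fc, then $K/k$ is multiquadratic.
\end{prop}

\begin{proof}
Write an element of $\Comm(\Gamma)$ fixing $U$ pointwise as $g=b/\sqrt\mu$, with $be=\sqrt\mu\,e$. For $\tau\in\Aut(\CC/k)$ we obtain $b\,\tau(e)=\tau(\sqrt\mu)\,\tau(e)$. Hence $\sqrt\mu\in K$, and $g$ acts on $\tau(e)V$ by the sign $\tau(\sqrt\mu)/\sqrt\mu$.

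A group $F$ of such elements therefore acts on each $e_iV$ by a character. The square roots of its multipliers generate $K$ exactly when this character is non-trivial for every $i>1$. This is necessary for the fixed space of $F$ to be $U$. Conversely, suppose that it holds and that $F$ is finite. The element $2\varepsilon-1\in\mathrm O(A)$ has square $1$, commutes with $F$ and acts by $-1$ on $W$. Together with $F$ it generates a finite group whose fixed space is $U$.
\end{proof}

\section{Finite centraliser subspaces in orbifolds of types I and II}\label{sec:classical}

Throughout this section $M$ is of type I or II.

\subsection{Subspaces with a quadratic field}\label{sec:quadratic}
Let $K=k(\sqrt\mu)$ be a totally real quadratic extension, with conjugation $\iota$. Then $\dagger=*\otimes\iota$ is a unitary involution of $A_K$. A right ideal $I$ is \emph{isotropic} if $I^\dagger I=0$. For $2j\leq n+1$, the isotropic right ideals of reduced dimension $j$ form a projective $k$-variety $\mathcal X_j$, homogeneous under $\mathbf{SU}(A_K,\dagger)$.

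At a place $v$ split in $K$, a point of $\mathcal X_j(k_v)$ is a pair of right ideals of $A_v$ of reduced dimension $j$, orthogonal for $*$. If $A_v$ splits, this is a pair of orthogonal $j$-dimensional subspaces. At a finite non-split place, $A_K$ splits, $\dagger$ is adjoint to a Hermitian form $h_v$ of dimension $n+1$, and $\mathcal X_j(k_v)$ consists of its totally isotropic $j$-dimensional subspaces. If $K$ splits $A$, these forms come from a Hermitian form $h$ over $K$. When $A$ is split we may take $h(u,u')=f(\iota u,u')$. For odd $n$, this form is hyperbolic if and only if $(\delta,\mu)=0$, by (F2). The same holds locally wherever $A_v$ splits.

\begin{prop}\label{prop:quadratic}
The orbifold $M$ has an $m$-dimensional subspace with field $K$ in each of the following cases:
\begin{itemize}
\item[(i)] $2(m+1)\leq n$, and either $m$ is odd or $K$ splits $A$;
\item[(ii)] $2(m+1)=n+1$, $A$ is split and $(\delta,\mu)=0$.
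\end{itemize}
\end{prop}

\begin{proof}
We check that $\mathcal X_{m+1}$ has points over every $k_v$. At a split place, the index of $A_v$ divides $m+1$, so the required pair of ideals exists. At a non-split place, $h_v$ has Witt index at least $\lfloor n/2\rfloor$ by (F2), and it is hyperbolic in case (ii).

By (F1) there is a rational point $I$ close to a real point $(U_1,U_2)$ with $U_1$ Lorentzian. The subspace defined by $I$ at the identity place of $K$ is then Lorentzian, and in particular non-degenerate. Hence $I=eA_K$ for an idempotent $e=e^*$. Isotropy gives $\iota(e)e=0$, so Lemma~\ref{lem:converse} applies.
\end{proof}

By (F1), the point $I$ can also be taken close to prescribed points at finitely many finite places.

\begin{lemma}\label{lem:extend}
Let $U$ be a lift of a subspace with field $K=k(\sqrt\mu)\neq k$. If $K$ splits $A$ and $h$ is hyperbolic, then some self-adjoint $b\in A$ with $b^2=\mu$ acts on $U$ as $\sqrt\mu$.
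\end{lemma}

\begin{proof}
The image of $e$ is totally isotropic for $h$. By Witt's theorem it lies in a totally isotropic subspace of dimension $\frac{n+1}2$. The real span of the latter contains $U$, so it is Lorentzian. Its orthogonal projector $e'\in A_K$ satisfies $e'+\iota(e')=1$. Take $b=\sqrt\mu\,(e'-\iota(e'))$.
\end{proof}

\subsection{Subspaces with a cubic field}

\begin{prop}\label{prop:cubic}
If $M$ is of type I over $\Q$ and $3(m+1)\leq n+1$, then $M$ has an $m$-dimensional subspace whose field is cubic.
\end{prop}

\begin{proof}
Let $f_1$ be a subform of $f$ of signature $(3m+2,1)$. Let $P\ni2$ be a finite set of primes outside which $f_1$ is unimodular. Choose a totally real cubic field $K\subset\R$ in which the primes of $P$ split completely. Choose $\theta\in K$ negative at the identity place only, such that for each $p\in P$ its valuations at the places over $p$ do not all have the same parity.

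Put $q_0=\langle\theta,1,\dots,1\rangle$, of dimension $m+1$. Its trace form $\Tr q_0$ has the signature of $f_1$ and determinant $\mathrm{disc}(K)^{m+1}\mathrm N_{K/\Q}(\theta)$. Since $[K:\Q]$ is odd, we may multiply $\theta$ by a positive rational number so that $\det\Tr q_0=\det f_1$ modulo squares. By Hilbert reciprocity, the set $P'$ of primes at which $\Tr q_0\not\cong f_1$ is finite of even size.

Over each $p\in P'$ there is a place $w(p)$ at which $q_0$ is not a hyperbolic plane. For $p\in P$, take one at which $\theta$ has odd valuation. For $p\notin P$, the form $\Tr q_0$ would otherwise be hyperbolic at $p$, and hence isometric to the unimodular form $f_1$ of the same determinant.

Consequently there is a form $q$ over $K$ with the dimension, determinant and signatures of $q_0$, whose Hasse invariant differs from that of $q_0$ exactly at the places $w(p)$ \cite[72:1]{OM}. By (F5) and the Hasse--Minkowski theorem, $\Tr q\cong f_1$. Thus $K$ acts on the space of $f_1$ by self-adjoint maps. The projector onto the eigenspace of the identity embedding satisfies the hypotheses of Lemma~\ref{lem:converse}.
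\end{proof}

\subsection{Elements of finite order for inner orbifolds of type II}

\begin{lemma}\label{lem:odd}
Let $M$ be inner of type II. Let $N$ be an fc-subspace with field $\Q(\sqrt\mu)$, where $\mu\in\Q$ has odd valuation at some odd prime. Then $\Q(\sqrt{-\mu})$ splits $D$. Moreover, if $D$ splits at $p$ and $-\mu\in\Q_p^{\times2}$, then the quadratic space $W_p$ cut out by $1-\varepsilon$ over $\Q_p$ is isotropic.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:criterion}, some $g=b/\sqrt\mu$ of finite order fixes $U$ pointwise, where $b$ is a similitude with multiplier $\mu$. Passing to an odd power, we may assume that the order of $g$ is a power of $2$.

The eigenvalues of $b$ are then of the form $\zeta\sqrt\mu$, with $\zeta$ of order $2^j$. For $j\geq3$ such a number has degree divisible by $4$ over $\Q$. This is clear for $j\geq4$, since its square generates $\Q(\zeta^2)$. For $j=3$ it holds because $\pm i\mu$ is not a square in $\Q(i)$.

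Let $a$ and $a'$ be the multiplicities of $X^2-\mu$ and $X^2+\mu$ in the reduced characteristic polynomial of $b$. Since $n+1\equiv2\pmod4$, the sum $a+a'$ is odd. Since $\delta=1$ and $[A]\neq0$, (F4) gives $(-1)^a=\det g=1$. So $a'$ is odd.

The projector onto the $\sqrt{-\mu}$-eigenspace of $b$ is thus an idempotent of odd rank defined over $\Q(\sqrt{-\mu})$, and this field splits $D$. The eigenspace is killed by $\varepsilon$, because $b^2\varepsilon=\varepsilon b^2=\mu\varepsilon$. It is isotropic, because its vectors satisfy $\mu\langle u,u\rangle=\langle bu,bu\rangle=-\mu\langle u,u\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range} for types I and II: sufficiency}
Let $N$ be an $m$-dimensional subspace. In each of the cases (1)--(3), the constraints on $d(m+1)$ give $d\leq2$. If $d=1$, then $N$ is fc by Proposition~\ref{prop:criterion}. Suppose that $K=k(\sqrt\mu)\neq k$. By the same proposition, it is enough to find a similitude $b$ with multiplier $\mu$ that acts on $U$ as $\sqrt\mu$ and satisfies $b^4=\mu^2$.

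\subsubsection*{Case (1)} Here $e+\iota(e)=1$, and we take $b=\sqrt\mu\,(e-\iota(e))$.

\subsubsection*{Case (2)} As $\delta=1$, the form $h$ is hyperbolic, and Lemma~\ref{lem:extend} provides $b$.

\subsubsection*{Case (3)} Since $m$ is even, $K$ splits $D$. As $-1$ is a square at each ramified prime, so does $\Q(\sqrt{-\mu})$. Hence there is a pure quaternion $z\in D$ with $z^2=-\mu$. The dimension $n-1-2m$ of $W$ is divisible by $4$ and greater than $4$. So the restriction $\Phi_W$ of $\Phi$ to $(1-\varepsilon)D^l$ has rank at least $4$.

Over $\R$, both $\Phi_W$ and $\langle z\rangle$ correspond to definite quadratic forms. Replacing $z$ by $-z$ if necessary, we may assume that these have the same sign. At the real place and at each prime where $D$ splits, $\Phi_W\perp\langle-z\rangle$ then corresponds to a quadratic form of Witt index at least $2$; at the primes this holds because its dimension is at least $10$. At the ramified primes it is isotropic by (F3). By (F1), applied to the variety of isotropic $D$-lines, it is isotropic over $D$. As $\Phi_W$ is anisotropic, it represents $z$. Therefore
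\[
\Phi=\Phi'\perp\langle z\rangle,
\]
where $\Phi'$ has even rank $l-1$ and discriminant $-\mu$, and its module contains $\varepsilon D^l$.

We claim that the Hermitian form $h'$ over $K$ attached to $\Phi'$ is hyperbolic. By (F2) it suffices to check this at each prime $p$ not split in $K$. If $D_p$ splits, it follows from $(-\mu,\mu)=0$. Otherwise, choose non-zero anticommuting pure quaternions $y,u\in D_p$ with $y^2=\mu$. By (F3), $\Phi'_p\cong\langle u,\dots,u,uy\rangle$. Left multiplication by $y$ is self-adjoint for this form, so $\frac12(1+y/\sqrt\mu)$ generates an isotropic ideal of half the dimension. This proves the claim.

Lemma~\ref{lem:extend}, applied to $\Phi'$, gives a self-adjoint $b'$ with square $\mu$ that acts on $U$ as $\sqrt\mu$. Left multiplication by $z$ is a similitude of $\langle z\rangle$ with multiplier $\mu$ and square $-\mu$. We take $b=b'\oplus z$. \qed

\subsection{Proof of Theorem~\ref{thm:range} for types I and II: necessity}
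Suppose that none of (1)--(3) holds, so that $2(m+1)\leq n$. We construct an $m$-dimensional subspace that is not fc.

\subsubsection*{(i) $M$ is not inner} By Propositions~\ref{prop:quadratic} and~\ref{prop:criterion}, it suffices to find a totally positive $\mu$ that is not a multiplier and such that $k(\sqrt\mu)$ splits $A$. If $n$ is even, then $A$ is split and all multipliers are squares, as one sees by taking determinants. Any totally positive non-square will do. If $n$ is odd, choose a non-dyadic place $v$ at which $A$ splits and $\delta$ is a non-square unit. Let $\mu$ be totally positive, and a uniformiser at $v$ and at all places ramified in $A$. Then $(\delta,\mu)$ is non-zero at $v$, so $\mu$ is not a multiplier by (F4).

\subsubsection*{(ii) $M$ is inner of type I} Here $3(m+1)\leq n+1$. The subspace given by Proposition~\ref{prop:cubic} is not fc, because its field is not multiquadratic.

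\medskip
In the remaining cases $M$ is inner of type II. In (iii) and (iv) we choose a rational $\mu>0$ with odd valuation at some odd prime, subject to the stated local conditions.

\subsubsection*{(iii) $m$ is odd, or some ramified prime is not $1$ modulo $4$} Let $p$ be a prime ramified in $D$, with $p\not\equiv1\pmod4$ if possible. Choose $\mu$ with $-\mu\in\Q_p^{\times2}$ and with $\mu$ a non-square at the other ramified primes. If $p\not\equiv1\pmod4$, then $\Q(\sqrt\mu)$ splits $D$. In either case Proposition~\ref{prop:quadratic} gives a subspace with field $\Q(\sqrt\mu)$. As $\Q(\sqrt{-\mu})$ does not split $D$, it is not fc by Lemma~\ref{lem:odd}.

\subsubsection*{(iv) $m=\frac{n-5}2$} Let $p\equiv1\pmod4$ be a prime at which $D$ splits. Choose $\mu$ to be a square at $p$ and a non-square at the ramified primes. The quadratic space over $\Q_p$ defined by $\Phi$ has dimension $2(m+1)+4\geq10$. It can therefore be written as $U_1\perp U_2\perp W_0$, with $\dim U_i=m+1$ and $W_0$ anisotropic of dimension $4$. In Proposition~\ref{prop:quadratic}, take $I$ close to $(U_1,U_2)\in\mathcal X_{m+1}(\Q_p)$. Then $W_p\cong W_0$ is anisotropic, and the subspace is not fc by Lemma~\ref{lem:odd}.

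\subsubsection*{(v) $4(m+1)\leq n+1$} As $n\equiv1\pmod4$, we have $4(m+1)\leq n$. Let $K_1$ be a real quadratic field that splits $D$. Proposition~\ref{prop:quadratic}(i) gives a subspace $N_1$ of dimension $2m+1$ with field $K_1$. It is of type~I over $K_1$; let $\delta_1$ be its discriminant. Take a prime $p$ that splits completely in $K_1(\sqrt{\delta_1})$. By weak approximation there is a totally positive $\nu=x^2-\delta_1y^2$, with $x,y\in K_1$, whose valuations at the two places over $p$ are $1$ and $0$.

Since $(\delta_1,\nu)=0$, Proposition~\ref{prop:quadratic}(ii) gives an $m$-dimensional subspace of $N_1$ with field $K=K_1(\sqrt\nu)$. Its projector has four distinct conjugates over $\Q$, so $K$ is also its field as a subspace of $M$. The norm of $\nu$ is not a square, so $K/\Q$ is not multiquadratic, and the subspace is not fc.

\medskip
The only even $m$ with $\frac{n-5}2\leq m<\frac{n-1}2$ is $\frac{n-5}2$. Hence (iii)--(v) cover all the ways in which (3) can fail. \qed

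\section{Subspaces of exceptional orbifolds}\label{sec:III}

Let $M=\HH^7/\Gamma$ be of type III, with connected adjoint ambient $k$-group $\G$ and Lie algebra $\mathfrak g$. The group $\Comm(\Gamma)$ contains $\G(k)$ and acts on $\G$ by $k$-automorphisms. The Galois group acts on the Dynkin diagram $D_4$ through the full group $\mathfrak S_3$ \cite[\S\S2.4, 3.4]{BBKS}. Thus $\Aut(\CC/k)$ permutes transitively the three $8$-dimensional irreducible representations of $\mathfrak g_\CC=\so(V_\CC)$, namely $V_\CC$ and the two half-spin representations.

\subsection{Subspaces of dimension at least two}

\begin{prop}\label{prop:tri}
Let $N$ be a subspace of $M$ of dimension $m\geq2$, with lift $U$. Then $m=3$, the reflection in $U$ lies in $\G(k)$, and $N$ is of type III.
\end{prop}

\begin{proof}
Let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\Stab_\Gamma(U)\cap\G(k)$. It is defined over $k$. By Borel's density theorem, $\mathfrak h_\R\subset\so(U)\oplus\so(U^\perp)$ projects onto the first summand. This summand is simple and non-compact while the second is compact, so $\mathfrak h_\R=\so(U)\oplus\mathfrak c$ with $\mathfrak c\subset\so(U^\perp)$. The group $\Aut(\CC/k)$ permutes the simple ideals of $\mathfrak h_\CC$. Each of them lies in $\so(U)_\CC$ or in $\so(U^\perp)_\CC$, and so kills a non-zero vector of $V_\CC$.

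The algebra $\so(U)$ kills no non-zero vector in a half-spin representation, since an infinitesimal rotation of a plane in $U$ acts there with eigenvalues $\pm i/2$. Hence there is $\tau_0\in\Aut(\CC/k)$ such that $\tau_0(\so(U)_\CC)$ kills no non-zero vector of $V_\CC$. It follows that $\so(U)_\CC$ is not simple. Thus $m=3$ and $\so(U)_\CC=\s_1\oplus\s_2$, where the $\s_i\cong\mathfrak{sl}_2$ are root subalgebras.

Every Galois conjugate $\s$ of $\s_1$ is a root subalgebra. So it acts on $V_\CC$ as the sum of two standard and four trivial representations. It also lies in $\so(U)_\CC$ or in $\so(U^\perp)_\CC$. The element $-1$ of the corresponding $\mathrm{SL}_2$ therefore acts by $-1$ on one of the $4$-dimensional spaces $U$, $U^\perp$, and by $1$ on the other. Its image $\rho_\s\in\G(\CC)$ is the reflection in $U$, whichever conjugate $\s$ we take. Since $\tau(\rho_\s)=\rho_{\tau\s}$, this reflection lies in $\G(k)$.

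Finally, exactly one of $\tau_0\s_1$, $\tau_0\s_2$ lies in $\so(U)_\CC$, and the other is an ideal of $\mathfrak c_\CC$. On a finite-index subgroup of the stabiliser of $U$, the $\tau_0$-conjugate of the adjoint character of $N$ is thus the sum of the character of some $\s_i$, which is not real-valued, and a real-valued character. So the adjoint trace field of $N$ is not totally real, and the arithmetic orbifold $N$ is of type~III.
\end{proof}

\subsection{Closed geodesics}

\begin{prop}\label{prop:generic}
The orbifold $M$ has a closed geodesic that is not fc.
\end{prop}

\begin{proof}
We use the following theorem of Prasad and Rapinchuk \cite[\S9]{PR}. A finitely generated Zariski dense subgroup of $\G(k)$ contains a regular semisimple element $\gamma$ of infinite order, with connected centraliser $\mathbf T$, such that the image of the Galois action on the cocharacter lattice $X_*(\mathbf T)$ contains the Weyl group.

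Take such a $\gamma\in\Gamma$. It is loxodromic. In our case the Galois image is the full isometry group of the coweight lattice $X_*(\mathbf T)$ of $D_4$. We identify this lattice with the ring of Hurwitz quaternions, so that the image contains the left multiplications by units. The action is irreducible, so $\mathbf T$ has no non-trivial proper $k$-subtorus.

Let $g\in\Comm(\Gamma)$ fix the axis of $\gamma$ pointwise. It commutes with the translations along the axis, which lie in $\mathbf T$. Its centraliser in $\mathbf T$ is thus a $k$-subgroup of positive dimension, hence all of $\mathbf T$. Therefore $g\in\mathbf T(k)$.

It remains to see that $\mathbf T(k)$ is torsion-free. An element of prime order $p$ would give a Galois-invariant line in $X_*(\mathbf T)/pX_*(\mathbf T)$. For odd $p$ there is none, because $-1$ is a commutator of units. For $p=2$ there is none, because a unit of order $3$ has no eigenvalue in $\mathbb F_2$.
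\end{proof}

\subsection{Proofs of Theorems~\ref{thm:range} and~\ref{thm:III}}
Theorem~\ref{thm:range} was proved for types I and II in Section~\ref{sec:classical}. For $7$-orbifolds of type III it follows from Propositions~\ref{prop:tri} and~\ref{prop:generic}. For $3$-orbifolds condition (1) always holds, and the statement is part of \cite[Theorem~1.3]{BBKS}.

If $M$ is of type I or II, then so are its subspaces of dimension at least $2$, by Lemmas~\ref{lem:projector} and~\ref{lem:converse}. A $3$-orbifold of type III contains no totally geodesic surface \cite[\S9.5]{MR}. Theorem~\ref{thm:III} now follows from Proposition~\ref{prop:tri}. \qed

\section{Maximal subspaces of non-arithmetic manifolds}\label{sec:count}

Fix $n\geq3$ and $1\leq r\leq n-2$. Let $k=\Q(\sqrt2)$ and $\OO=\Z[\sqrt2]$. We call the non-identity real place of $k$ the \emph{second place}. Equip $L=\OO^{n+1}\subset V$ with the form
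\[
q=X_0^2+\dots+X_{n-1}^2-\sqrt2\,X_n^2,\qquad q(u)=\langle u,u\rangle.
\]
Write $L=\OO x\perp L_0$, where $x$ is the first basis vector. Fix a positive integer $c$, divisible by $8$, such that $\sum_{\p\nmid c}\mathrm N\p^{-2}<2^{-r-2}$, where $\p$ runs over the primes of $\OO$. Let $s$ run over the positive powers of $c$, and put $t=s^2$. Implied constants do not depend on $s$.

\subsection{The hybrids}
Let $\Gamma$ be the principal congruence subgroup of level $c$ in the group of rotations of $L$ preserving $\HH^n$. It is a torsion-free uniform lattice. Put
\begin{align*}
\Gamma_s&=\{\gamma\in\Gamma\mid\gamma x\equiv x \bmod 2sL\},\\
\mathcal R_s&=\{y\in L\mid q(y)=1,\ y\equiv x\bmod 2sL\}.
\end{align*}

Suppose that $ax+u$ and $a'x+u'$ lie in $\Gamma x$, with $u,u'\in L_0$ congruent modulo $2s$. Then $a^2\equiv a'^2\pmod{4s}$. As $(a+a')/2\equiv1\pmod{c/2}$ is prime to $2s$, we get $a\equiv a'\pmod{2s}$. Hence
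\begin{equation}\label{eq:index}
[\Gamma:\Gamma_s]\leq|L_0/2sL_0|=(4t)^n.
\end{equation}

Write $y\in\mathcal R_s$ as $(1+2sa)x+2su$, with $u\in L_0$. The equation $q(y)=1$ gives $a=-s(a^2+q(u))$. Therefore
\begin{equation}\label{eq:cong}
\langle y,\,\beta x+sw\rangle\equiv \beta\pmod{2t}\qquad\text{for all }\beta\in\OO,\ w\in L_0.
\end{equation}

In particular, for distinct $y,y'\in\mathcal R_s$ the number $\langle y,y'\rangle-1$ lies in $2t\OO$. At the second place it is non-zero and of absolute value at most $2$. So at the identity place its absolute value is at least $2t^2$. The hyperplanes $H_y=y^\perp\cap\HH^n$, $y\in\mathcal R_s$, are thus pairwise disjoint, and their mutual distances tend to infinity with $s$. We call them \emph{walls}, and we call the components of their complement \emph{chambers}.

The group $\Gamma$ has finitely many orbits of unit vectors in $L$, because a unit vector whose hyperplane meets a given compact set is bounded at both places. An element of $\Gamma$ that maps one vector of $\mathcal R_s$ to another lies in $\Gamma_s$. So the walls project to boundedly many disjoint two-sided embedded hypersurfaces $\Sigma_y=H_y/\Stab_\Gamma(y)$ of $X_s=\HH^n/\Gamma_s$.

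Write $L=\OO y\perp L_y$, and let $L'_y=\OO\sqrt3\,y\perp L_y\subset V$. Let $\Gamma'_y$ be the congruence subgroup of level $c$ defined by $L'_y$ as above. The stabilisers of $y$ in $\Gamma$ and $\Gamma_y'$ coincide. If $\gamma\in\Gamma'_y$ moves $y$, then $3\langle\gamma y,y\rangle-3$ is a non-zero element of $c\OO$ of absolute value at most $6$ at the second place, whence $|\langle\gamma y,y\rangle|>1$. So $\Sigma_y$ is also embedded and two-sided in the closed manifold $\HH^n/\Gamma'_y$. Let $Q_y$ be this manifold cut open along $\Sigma_y$. Up to isometry, it depends only on the $\Gamma$-orbit of $y$.

Cut $X_s$ along all the $\Sigma_y$ and insert $Q_y$ in each cut, matching opposite sides by the identity of $\Sigma_y$. The result is a closed hyperbolic manifold $Y_s$, with boundedly many components. By \eqref{eq:index},
\begin{equation}\label{eq:vol}
\vol(Y_s)\ll t^n.
\end{equation}
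Each component contains a collar of some $\Sigma_y$ whose width tends to infinity with $s$. Hence the volumes of the components tend to infinity.

\subsection{Non-arithmeticity and maximality}
Given a chamber $C$, we identify the universal cover of the corresponding component of $Y_s$ with $\HH^n$ so as to extend the inclusion of $C$. The stabiliser of $C$ is then contained in $\Gamma_s$. The stabiliser of the piece adjacent to $C$ along a wall $H_y$ is contained in $\Gamma'_y$. The next lemma is the form of angle rigidity \cite{FLMS} that we need.

\begin{lemma}\label{lem:angle}
Let $U'$ be a lift of a subspace of $Y_s$ of dimension at least $2$, and suppose that it crosses a wall $H_y$ of $C$. If $U'$ is a hyperplane, or contains a non-zero vector of $L$, then $y\in U'$.
\end{lemma}

\begin{proof}
The stabiliser of $U'\cap C$ is the fundamental group of a compact hyperbolic manifold with totally geodesic boundary. So the Zariski closure of its restriction to $U'$ contains $\SO(U')$ \cite[\S1.7]{GPS}. By Lemma~\ref{lem:projector}, distinct Galois conjugates of $U'$ intersect trivially. Either hypothesis then forces $U'$ to be defined over $k$ with respect to $L$.

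Hence $U'_0=U'\cap y^\perp$ is spanned by vectors of $L_y\subset L'_y$. The same argument on the other side of $H_y$ shows that $U'$ is also defined over $k$ with respect to $L'_y$. The orthogonal complement of $U'_0$ in $U'$ is spanned by a unique vector $y+u$ with $u\perp y$. Both $u$ and $\sqrt3\,u$ lie in the $k$-span of $L_y$, so $u=0$.
\end{proof}

Every component of $Y_s$ is therefore non-arithmetic. Otherwise its commensurator would be dense in the group of orientation-preserving isometries. Some translate of $H_y$ would then cover a closed hypersurface and cross $H_y$ at an angle other than $\pi/2$.

\begin{lemma}\label{lem:maximal}
Let $U\neq V$ be a Lorentzian subspace of dimension at least $3$ that is spanned by vectors of $L$ and meets no wall. Suppose that for every subspace $0\neq E\subsetneq U^\perp$ there is $y\in\mathcal R_s$ with $0<q(\pr_Ey)<1$. Then $U$ covers a maximal subspace of $Y_s$.
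\end{lemma}

\begin{proof}
The space $U$ covers a closed subspace of $X_s$ that misses all the $\Sigma_y$, and hence a closed subspace of $Y_s$. Let $C$ be the chamber containing $U\cap\HH^n$. Suppose that $U'\supsetneq U$ is a lift of a larger subspace of $Y_s$. By Lemma~\ref{lem:angle}, every wall $H_y$ of $C$ that meets $U'$ has $y\in U'$.

The reflection in such a wall preserves $U'$. It also permutes the walls, because $2\langle y,y'\rangle y-y'\in\mathcal R_s$ for all $y'\in\mathcal R_s$. By induction on the number of walls crossed by a segment in $U'\cap\HH^n$ starting in $C$, every wall $H_y$ that meets $U'$ has $y\in U'$.

Now take the vector $y$ given by the hypothesis for $E=U'^\perp$. Then $q(\pr_{U'}y)>0$, so $H_y$ meets $U'$. But $\pr_Ey\neq0$, a contradiction.
\end{proof}

\subsection{A local-global principle}
The following lemma is an instance of the classical spinor norm argument of Eichler and Kneser. We write $\Af$ for the finite adeles of $k$.

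\begin{lemma}\label{lem:lg}
Let $X$ be a quadratic space over $k$, and let $B$ be a symmetric $j\times j$ matrix over $k$, with $1\leq j\leq\dim X-2$. Suppose that both are non-degenerate, have exactly one negative square at the identity place, and are positive definite at the second place. Let $Z$ be the variety of $j$-tuples in $X$ with Gram matrix $B$, and let $\Omega=\prod\Omega_\p$ be a non-empty open subset of $Z(\Af)$. Suppose that at some non-dyadic prime $\p_0$ the valuation of $\det B\det X$ is odd, and $\Omega_{\p_0}$ is preserved by a rotation whose spinor norm is a non-square unit. Then $Z(k)$ meets $\Omega$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem there is $\xi\in Z(k)$. Its orthogonal complement $X'$ is totally definite, of dimension at least $2$. By Witt's theorem, $g\xi\in\Omega$ for some $g\in\SO(X)(\Af)$. We may multiply $g$ on the right by elements of $\SO(X')(\Af)$, and on the left by the given rotation.

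We claim that the spinor norm of $g$ can be made a totally positive element of $k$ in this way. If $\dim X'\geq3$, every finite idele is a spinor norm from $\SO(X')(\Af)$ \cite[91:6, 92:5]{OM}. If $\dim X'=2$, these spinor norms are the norms from $k'=k(\sqrt{-\det X'})$. This field is ramified at $\p_0$, so we can arrange that the spinor norm of $g$ lies in the kernel of the idele class character of $k'/k$. It is then a norm times an element of $k^\times$, which is totally positive because $k'$ is totally imaginary. This proves the claim.

Every totally positive element is the spinor norm of some $g_0\in\SO(X)(k)$ \cite[101:8]{OM}. By strong approximation for the spin group \cite[104:4]{OM}, $gg_0^{-1}$ is a limit of elements $g_1\in\SO(X)(k)$. For a close enough one, $g_1g_0\xi\in\Omega$.
\end{proof}

\subsection{Choosing Gram matrices}
Let $\mathcal P$ be the set of pairs $(G,b)$, where $G$ is a symmetric $r\times r$ matrix over $\OO$ and $b\in\OO^r$ is a column. It is a lattice of rank $r(r+3)$ in $\mathcal P\otimes_\Z\R$. For $z\in\OO^r$ put
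\begin{gather*}
T=bb^\T+tG,\qquad b_z=b+2tz,\\
G_z=t^{-1}(T-b_zb_z^\T)=G-2(bz^\T+zb^\T)-4t\,zz^\T.
\end{gather*}
When $T$ is totally positive definite, let $\phi_z$ and $\phi'_z$ be the values of $b_z^\T T^{-1}b_z$ at the identity place and at the second place. Let $\xi_z=T^{-1/2}b_z\in\R^r$, taken at the identity place. These quantities depend only on $z$ and $t^{-1}(G,b)$. Put $\mathcal Z=\{0,-1\}^r$.

\begin{lemma}\label{lem:ball}
There is a closed ball $\mathcal B\subset\mathcal P\otimes\R$ of positive radius such that, for $(G,b)\in t\mathcal B$, the matrix $T$ is totally positive definite and:
\begin{itemize}
\item[(a)] $\phi_z>1>\phi'_z$ for $z\in\mathcal Z$;
\item[(b)] $\phi_z+\phi'_z>2$ for $z\in\OO^r\setminus\mathcal Z$;
\item[(c)] for every subspace $0\neq E\subsetneq\R^r$ there is $z\in\mathcal Z$ with $0<|\pr_E\xi_z|<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose positive real numbers $a_1,\dots,a_r$ with sum $1$, none equal to $\frac12$. Consider the point at which $b/t=(1,\dots,1)^\T$ and $T/t^2=\mathrm{diag}(a_i^{-1})$ at both places. There $\phi_z=\phi_z'=1$ for $z\in\mathcal Z$, and in general
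\[
\phi_z+\phi'_z=\sum_ia_i\Tr_{k/\Q}\bigl((1+2z_i)^2\bigr).
\]
The square of a non-zero element of $\OO$ has trace at least $2$, with equality only for $\pm1$. This gives (b).

The $\xi_z$, $z\in\mathcal Z$, are the unit vectors $(\pm\sqrt{a_1},\dots,\pm\sqrt{a_r})$. If (c) failed, each of them would lie in $E$ or in $E^\perp$. Two of them that differ in one sign have inner product $1-2a_i\neq0$. So all of them would lie in the same one of these two spaces, which is absurd since they span $\R^r$.

Condition (b) is open because $\phi_z+\phi_z'$ tends to infinity with $z$, locally uniformly. Condition (c) is open because Grassmannians are compact. Now scale $T$ slightly down at the identity place and slightly up at the second place. Then (a) holds too, and we take for $\mathcal B$ a small ball about the resulting point.
\end{proof}

Call $(G,b)\in\mathcal P\cap t\mathcal B$ \emph{good} if:
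\begin{itemize}
\item[(G1)] $G\equiv I$ and $b\equiv0$ modulo $c$;
\item[(G2)] for each $z\in\mathcal Z$, the $r\times(r+1)$ matrix $(G_z\ \,b_z)$ has rank $r$ modulo every prime $\p\nmid c$;
\item[(G3)] for each $z\in\mathcal Z$, some prime $\p\nmid c$ divides $\det G_z$ exactly once.
\end{itemize}
By (G2), each $G_z$ with $z\in\mathcal Z$ has corank at most $1$ modulo every $\p\nmid c$. The same holds for $T$, since a vector killed by $T$ and by $b^\T$ is killed by $G$.

\begin{lemma}\label{lem:sieve}
For large $t$ there are $\gg t^{r(r+3)}$ good pairs.
\end{lemma}

\begin{proof}
There are $\gg t^{r(r+3)}$ pairs in $t\mathcal B$ satisfying (G1). As $t\to\infty$, they equidistribute modulo any fixed ideal prime to $c$. Each map $(G,b)\mapsto(G_z,b_z)$ is an $\OO$-affine bijection of $\mathcal P$ that sends $t\mathcal B$ into a ball of radius $O(t)$ about the origin.

Over a field, the matrix $(G\ \,b)$ has rank less than $r$ exactly when $G\eta=0$ and $b^\T\eta=0$ for some $[\eta]\in\mathbb P^{r-1}$. For each $\eta$ these are $r+1$ independent linear conditions. So this locus has codimension at least $2$, and its density modulo $\p$ is at most $2\,\mathrm N\p^{-2}$. By the choice of $c$, for any fixed $R$ the proportion of our pairs that violate (G2) at a prime of norm at most $R$ is at most $\frac12+o(1)$.

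For larger primes we use Ekedahl's sieve \cite{Ek}; see also \cite{Poonen}. It states that, for a closed subscheme of codimension at least $2$ in an affine space over $\Z$, the upper density of the integer points that reduce into it modulo some prime $p>R$ tends to $0$ as $R\to\infty$. The same statement over $\OO$ follows by writing the coordinates as $a+a'\sqrt2$ and projecting the resulting subscheme to the affine space over $\Z$ with coordinates $a,a'$. Thus, for large $R$, the primes of norm greater than $R$ remove a proportion at most $\frac14+o(1)$.

Finally, $\det G$ is an affine function of $G_{11}$, whose leading coefficient is a unit at $\p$ with density bounded below. So the symmetric matrices whose determinant is divisible by $\p$ exactly once have density $\gg\mathrm N\p^{-1}$. Since $\sum\mathrm N\p^{-1}$ diverges, the Chinese remainder theorem shows that the proportion of pairs violating (G3) tends to $0$.
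\end{proof}

\subsection{From good pairs to subspaces}

\begin{prop}\label{prop:realise}
Let $(G,b)$ be good. There are $w_1,\dots,w_r\in L_0$ with Gram matrix $G$ that are linearly independent modulo every prime. Put $v_i=b_ix+sw_i$, where $b_1,\dots,b_r$ are the entries of $b$. Then for each $z\in\mathcal Z$ there is $y_z\in\mathcal R_s$ with
\begin{equation}\label{eq:yz}
\langle y_z,v_i\rangle=b_i+2tz_i\qquad(i=1,\dots,r).
\end{equation}
\end{prop}

\begin{proof}
We first record a fact about the residue field of a prime $\p\nmid c$. An $r$-dimensional quadratic space with radical of dimension at most $1$ embeds in a non-degenerate one of dimension at most $r+1<n$, and hence in $L_0/\p L_0$. So each $G_z$ with $z\in\mathcal Z$, including $G_0=G$, is the Gram matrix of an independent tuple in $L_0/\p L_0$.

To find the $w_i$, apply Lemma~\ref{lem:lg} with $X=L_0\otimes k$ and $B=G$. The signatures of $G=t^{-1}(T-bb^\T)$ are as required, by Lemma~\ref{lem:ball}(a) with $z=0$. Let $\Omega_\p$ consist of the tuples in $L_{0,\p}$ with Gram matrix $G$ that are independent modulo $\p$. For $\p\nmid c$ it is non-empty, by the fact above and Hensel's lemma. For $\p\mid c$, (G1) and the binomial series give a symmetric invertible square root of $G$ over $\OO_\p$, and hence such a tuple in the span of the first $r$ basis vectors of $L_0$. The prime $\p_0$ is given by (G3). The rotations of the unimodular lattice $L_{0,\p_0}$ preserve $\Omega_{\p_0}$, and all units occur among their spinor norms \cite[92:5]{OM}.

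The $v_i$ have Gram matrix $T$. Let $U$ be their orthogonal complement in $L\otimes k$; its dimension is $n+1-r\geq3$. Fix $z\in\mathcal Z$, and let $\xi$ be the vector in the span of the $v_i$ that satisfies \eqref{eq:yz}. We look for $y_z$ in the form $\xi+u$ with $u\in U$. To do so we apply Lemma~\ref{lem:lg} with $X=U$, with the $1\times1$ matrix $B=1-b_z^\T T^{-1}b_z$, and with
\[
\Omega_\p=\{u\in U_\p\mid q(u)=B,\ \xi+u\in x+2sL_\p\}.
\]
The signs of $B$ are as required, by Lemma~\ref{lem:ball}(a). The set $\Omega_\p$ is non-empty exactly when \eqref{eq:yz} has a solution of norm $1$ in $x+2sL_\p$.

Suppose that $\p\nmid c$. Take independent $w'_i\in L_0/\p L_0$ with Gram matrix $G_z$, and put $v'_i=(b_i+2tz_i)x+sw'_i$. The $v_i'$ have Gram matrix $T$, and together with $x$ they are independent. By Witt's theorem some isometry of $L/\p L$ takes each $v'_i$ to $v_i$. The image of $x$ has norm $1$, solves \eqref{eq:yz} modulo $\p$, and is independent of the $v_i$. It therefore lifts to a solution in $L_\p$ by Hensel's lemma.

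Suppose that $\p\mid c$. For $w\in L_{0,\p}$, the vector
\[
y=\frac{(1-tq(w))\,x+2sw}{1+tq(w)}
\]
has norm $1$ and lies in $x+2sL_\p$. For this vector, \eqref{eq:yz} reads
\[
\langle w,w_i\rangle=z_i+(b_i+tz_i)\,q(w).
\]
Put $w=\sum\lambda_jw_j$. By (G1) this system reduces to $\lambda=z$ modulo $\p$, so it has a solution by Hensel's lemma.

Finally, modulo squares we have
\[
B\det U=\det(T-b_zb_z^\T)\det L=\det G_z\det L.
\]
By (G3), this has odd valuation at some $\p_0\nmid c$. The reduction of $U_{\p_0}\cap L_{\p_0}$ is the orthogonal complement of the $v_i$ in $L/\p_0L$. It has dimension at least $3$, and the dimension of its radical is the corank of $T$, which is at most $1$. So $U_{\p_0}\cap L_{\p_0}$ contains a unimodular plane. This plane is an orthogonal summand of $L_{\p_0}$. Its rotations therefore preserve $\Omega_{\p_0}$, and all units occur among their spinor norms.
\end{proof}

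\subsection{Proof of Theorem~\ref{thm:count}}
For each good pair, choose $v_1,\dots,v_r$ as in Proposition~\ref{prop:realise}, and let $U\subset V$ be their orthogonal complement. It is Lorentzian of codimension $r$.

Let $y\in\mathcal R_s$. By \eqref{eq:cong}, the column of products $\langle y,v_i\rangle$ equals $b_z$ for some $z\in\OO^r$. So $\phi_z$ and $\phi'_z$ are the values of $q(\pr_{U^\perp}y)$ at the two places. As $q$ is definite at the second place, $\phi'_z\leq1$. By parts (a) and (b) of Lemma~\ref{lem:ball}, $\phi_z>1$. Hence $q(\pr_Uy)<0$, and $U$ does not meet $H_y$.

There is an isometry $U^\perp\to\R^r$ that takes $\pr_{U^\perp}y_z$ to $\xi_z$ for all $z\in\mathcal Z$. By Lemma~\ref{lem:ball}(c) and Lemma~\ref{lem:maximal}, $U$ covers a maximal subspace of $Y_s$.

We claim that each subspace arises from boundedly many good pairs. Suppose that $(G,b)$ and $(\tilde G,\tilde b)$ give the same subspace, so that $\tilde U=\gamma U$ for some $\gamma\in\Gamma_s$. The group $\Gamma_s$ preserves the lattice $\OO x+sL=\OO x\perp sL_0$. Since the $w_i$ are independent modulo every prime, the $v_i$ form a basis of its intersection with $U^\perp$. Hence the tuple $(\tilde v_i)$ is obtained from $(\gamma v_i)$ by a matrix $P\in\mathrm{GL}_r(\OO)$. Applying \eqref{eq:cong} to $\gamma^{-1}x\in\mathcal R_s$, we obtain
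\[
\tilde T=P^\T TP,\qquad\tilde b\equiv P^\T b\pmod{2t}.
\]
The matrices $T/t^2$ and $\tilde T/t^2$ lie in a fixed compact set of totally positive definite matrices, so there are boundedly many possibilities for $P$. As $\tilde b/t$ is bounded at both places, there are boundedly many for $\tilde b$. Since $\tilde T$ and $\tilde b$ determine $\tilde G$, the claim follows.

By Lemma~\ref{lem:sieve}, $Y_s$ has $\gg t^{r(r+3)}$ maximal subspaces of codimension $r$, and so does one of its boundedly many components. This component is closed and non-arithmetic. Its volume tends to infinity with $s$, and is $\ll t^n$ by \eqref{eq:vol}. \qed

\section{Examples}\label{sec:examples}

\subsection{The standard Lorentzian form}
The orbifold defined by the form $-X_0^2+X_1^2+\dots+X_n^2$ over $\Z$ is inner exactly when $n\equiv1\pmod4$. By Theorem~\ref{thm:range}, it has non-fc subspaces precisely in dimensions $1,2,3$ when $n=8$, in dimensions $1,2$ when $n=9$, and in dimensions $1,2,3,4$ when $n=10$.

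\subsection{A gap in the dimensions}
Let $D$ be the rational quaternion algebra with $\mathbf i^2=2$ and $\mathbf j^2=65$. It is ramified exactly at $5$ and $13$. The pure quaternions $\mathbf{ij}$ and $z=\mathbf j+\mathbf{ij}$ have squares $-130$ and $-65$. They lie in the same component of the cone of real pure quaternions with negative square. The skew-Hermitian form $\langle\mathbf i,\mathbf{ij},z,\dots,z\rangle$ of rank $9$ therefore has signature $(17,1)$ and square discriminant.

The corresponding $17$-orbifolds have non-fc subspaces precisely in dimensions $1,2,3,5,6,7$. They also contain $4$-dimensional subspaces, by Proposition~\ref{prop:quadratic}, and all of these are fc.

\begin{thebibliography}{99}

\bibitem{BFMS} U.~Bader, D.~Fisher, N.~Miller, M.~Stover, \emph{Arithmeticity, superrigidity, and totally geodesic submanifolds}, Ann. of Math. (2) \textbf{193} (2021), pp.~837--861.

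\bibitem{BBKS} M.~Belolipetsky, N.~Bogachev, A.~Kolpakov, L.~Slavich, \emph{Subspace stabilisers in hyperbolic lattices}, \texttt{arXiv:2105.06897}.

\bibitem{BBS} M.~Belolipetsky, N.~Bogachev, L.~Slavich, \emph{Arithmetic locally symmetric spaces and geodesic immersions}, \texttt{arXiv:2612.33731}.

\bibitem{BSS} N.~Bogachev, L.~Slavich, H.~Sun, \emph{Arithmetic trialitarian hyperbolic lattices are not LERF}, \texttt{arXiv:2310.20611}.

\bibitem{Ek} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), pp.~53--59.

\bibitem{FLMS} D.~Fisher, J.-F.~Lafont, N.~Miller, M.~Stover, \emph{Finiteness of maximal geodesic submanifolds in hyperbolic hybrids}, J. Eur. Math. Soc. \textbf{23} (2021), pp.~3591--3623; corrigendum, DOI 10.4171/JEMS/1711.

\bibitem{GPS} M.~Gromov, I.~Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1987), pp.~93--103.

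\bibitem{Harder} G.~Harder, \emph{Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. Deutsch. Math.-Verein. \textbf{70} (1967/68), pp.~182--216.

\bibitem{HZ} T.~Hu, R.~Zhang, \emph{Quantitative finiteness for maximal complex totally geodesic submanifolds of non-arithmetic ball quotients}, \texttt{arXiv:2611.03514}.

\bibitem{JR} J.~Jung, A.~W.~Reid, \emph{Embedding closed totally geodesic surfaces in Bianchi orbifolds}, \texttt{arXiv:2003.05427}.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, Colloquium Publications \textbf{44}, Amer. Math. Soc. (1998).

\bibitem{LM} E.~Lindenstrauss, A.~Mohammadi, \emph{Polynomial effective density in quotients of $\HH^3$ and $\HH^2\times\HH^2$}, \texttt{arXiv:2112.14562}.

\bibitem{MR} C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Graduate Texts in Math. \textbf{219}, Springer (2003).

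\bibitem{MM} G.~Margulis, A.~Mohammadi, \emph{Arithmeticity of hyperbolic $3$-manifolds containing infinitely many totally geodesic surfaces}, Ergodic Theory Dynam. Systems \textbf{42} (2022), pp.~1188--1219.

\bibitem{Millson} J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) \textbf{104} (1976), pp.~235--247.

\bibitem{Milnor} J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), pp.~83--97.

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Grundlehren \textbf{117}, Springer (1963).

\bibitem{Poonen} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), pp.~353--373.

\bibitem{PR} G.~Prasad, A.~Rapinchuk, \emph{Generic elements in Zariski-dense subgroups and isospectral locally symmetric spaces}, in: Thin groups and superstrong approximation, MSRI Publ. \textbf{61} (2014), pp.~211--252.

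\bibitem{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren \textbf{270}, Springer (1985).

\end{thebibliography}
\end{document}
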